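\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
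\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Id}{Id}

\title[Degrees and multiplicities of preimages]
{Degrees and multiplicities of preimages under finite maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that under an endomorphism of $\PP^n_\CC$ of algebraic degree
$q\geq2$, the reduced preimage of any subvariety $Z$ has degree at least
$\deg Z$, with equality only if both are linear. We also prove that, in every
codimension, multiplicity does not drop under reduced pull-back by a map germ
whose initial forms are a regular sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result is the following. Throughout, preimages carry the reduced
structure.

\begin{theorem}\label{thm:main}
Let $f\colon\PP^n_\CC\to\PP^n_\CC$ be a morphism with
$f^*\OO(1)\simeq\OO(q)$, where $q\geq2$, and let $Z\subseteq\PP^n_\CC$ be an
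irreducible closed subvariety of dimension $r$. Then a general point of $Z$ has
at least $q^r$ distinct preimages. Equivalently,
\[
 \deg f^{-1}(Z)\ \geq\ \deg Z .
\]
Equality holds if and only if $Z$ and $f^{-1}(Z)$ are both linear subspaces.
\end{theorem}

The two forms are equivalent by the projection formula: if a general point of
$Z$ has $m$ preimages, then
\begin{equation}\label{eq:projection}
 q^r\deg f^{-1}(Z)=m\deg Z .
\end{equation}
The theorem shows that the points with fewer than $q^r$ preimages form a set of
dimension less than $r$. The inequality is easy if $f$ is unramified at some
point of $f^{-1}(Z)$ and $f^{-1}(Z)$ is irreducible. However, even when $Z$
spans $\PP^n$, the map can be highly ramified at every point of $f^{-1}(Z)$
(Section~\ref{sec:example}).

The problem goes back to Briend and Duval. Their local degree lemma
\cite[Section~2]{BD} asserted that the local degree of $f$ at a general point of
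a subvariety of codimension $c$ is at most $q^c$. This would imply the
inequality in Theorem~\ref{thm:main} at once. The lemma was also the basis of
the argument of Briend, Cantat and Shishikura \cite{BCS} for the linearity of
totally invariant subvarieties. Dinh found an error in its proof, and the
erratum \cite{BDerr} replaces it by an argument for iterates; see
\cite[Section~1]{LM} for this history. To our knowledge, the inequality has
remained unproved since then.

The linearity of totally invariant subvarieties was established recently by Luo
and Meng \cite{LM}, and again, in a more precise form, by Matsuzawa and
Yoshikawa \cite{MY}. Both proofs iterate $f$, and so use the hypothesis
$f^{-1}(Z)=Z$. Linearity is the special case $f^{-1}(Z)=Z$ of the equality
statement in Theorem~\ref{thm:main}, where no relation between $Z$ and
$f^{-1}(Z)$ is assumed.

Since the local degrees in a fiber add up to $q^n$, Theorem~\ref{thm:main} says
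exactly that the bound of Briend and Duval holds on average.

\begin{corollary}\label{cor:BD}
Let $f$ and $Z$ be as in Theorem~\ref{thm:main}, and let $c$ be the codimension
of $Z$. The mean of the local degrees of $f$ at the preimages of a general point
of $Z$ is at most $q^c$, with equality only if $Z$ and $f^{-1}(Z)$ are linear.
In particular, if $f^{-1}(Z)$ is irreducible, the local degree at its general
point is at most $q^c$.
\end{corollary}

The degree of a projective variety is the multiplicity of its affine cone. The
inequality extends to arbitrary analytic germs, and to maps whose components
have different orders. Call a holomorphic germ
$F=(F_1,\dots,F_N)\colon(\CC^N,0)\to(\CC^N,0)$ \emph{nondegenerate} if the
initial forms of $F_1,\dots,F_N$ have no common zero except the origin. Finite
maps with homogeneous components, such as the quotient maps of complex
reflection groups, are nondegenerate. So is a general germ with prescribed
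orders.

\begin{theorem}\label{thm:local}
Let $F\colon(\CC^N,0)\to(\CC^N,0)$ be nondegenerate, and let
$(X,0)\subseteq(\CC^N,0)$ be a reduced analytic germ of any dimension. Then
\[
 \mult_0F^{-1}(X)\ \geq\ \mult_0X .
\]
\end{theorem}

Ebenfelt and Rothschild \cite{ER} asked whether, for a finite germ $F$,
smoothness of $F^{-1}(X)$ forces smoothness of $X$. This is the case
$\mult_0F^{-1}(X)=1$ of the inequality. It was proved for curves, and when
$\det DF$ does not vanish identically on $F^{-1}(X)$, in \cite{ER,Lebl} (see
also \cite{Den}). Giraldo and Roeder \cite{GR} proved it for hypersurfaces, and
Nowak \cite{Nowak} treats complete intersections. For higher multiplicities, the
inequality is known for the scheme-theoretic preimage \cite[Lemma~3.2]{JPS},
in which the components are counted with their local degrees.

\begin{remark}
Two stronger statements are not decided here: the bound $q^c$ for each separate
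component of a reducible $f^{-1}(Z)$, and Theorem~\ref{thm:local} for finite
germs that are degenerate.
\end{remark}

We now outline the proof. Let $F$ be a finite homogeneous map of $\CC^N$, and
let $X$ be a $d$-dimensional variety through the origin. The trace of a $d$-form
under $F$ is regular on all of $\CC^N$. Its restriction to $X$ depends only on
the restriction of the form to the \emph{reduced} preimage of $X$, however
ramified $F$ is there. Hence the pairing $(P,\omega)\mapsto\Tr(P\omega)$,
evaluated on a tangent plane of $X$, has rank at most the number of distinct
points in a general fiber. We move the tangent plane to the origin. The limit
pairing defines an Artinian algebra, in whose Koszul homology a product of $d$
of the forms $dF_i$ is nonzero. The main algebraic step shows that such an
algebra is at least as long as the product of the degrees of these $F_i$. To
prove it, we take roots of the $F_i$ in a matrix algebra, after which they
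behave like pure powers of variables.

\section{Traces of differential forms}\label{sec:trace}

This section collects what we need about the trace.

\begin{notation}\label{not:map}
Let $S=\CC[y_1,\dots,y_N]$ and $\gn=(y_1,\dots,y_N)$. Write $\Omega^p$ for the
module of polynomial $p$-forms in $y$, and
$\iota\colon\Omega^p\to\Omega^{p-1}$ for contraction with
$\sum y_k\,\partial/\partial y_k$.

Let $F_1,\dots,F_N\in S$ be forms of degrees $q_1,\dots,q_N\geq1$ with no common
zero except the origin. They define a finite flat morphism
$F\colon\CC^N\to\CC^N$. The coordinates of the target are $x_1,\dots,x_N$, and
$\iota'$ is contraction with $\sum q_ix_i\,\partial/\partial x_i$. We grade
forms by $\deg y_k=\deg dy_k=1$ and $\deg x_i=\deg dx_i=q_i$. For
$J\subseteq\{1,\dots,N\}$ put
\[
 dx_J=\bigwedge_{j\in J}dx_j,\qquad dF_J=\bigwedge_{j\in J}dF_j,\qquad
 q_J=\prod_{j\in J}q_j .
\]
\end{notation}

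Put $\delta=\deg F$. Let $\pi\colon W\to\CC^N$ be a resolution of the
normalization of the target in a Galois closure of $\CC(y)/\CC(x)$. The $\delta$
embeddings of $\CC(y)$ in the Galois closure give morphisms
$s_1,\dots,s_\delta\colon W\to\CC^N$ with $F\circ s_k=\pi$. For
$\omega\in\Omega^p$ the form $\sum_ks_k^*\omega$ is Galois invariant. So there
is a unique rational form $\Tr\omega$ on the target with
\begin{equation}\label{eq:trace}
 \pi^*\Tr\omega=\sum_{k=1}^\delta s_k^*\omega .
\end{equation}
The form $\Tr\omega$ is regular. Indeed, each prime divisor of the target is
dominated by a divisor of $W$, at a general point of which $\pi$ has the
analytic form $(z_1,z_2,\dots)\mapsto(z_1^e,z_2,\dots)$, and such a map pulls
back a form with a pole to a form with a pole.

Off the branch locus, $\Tr\omega$ is the sum of the pull-backs of $\omega$ by
the local inverses of $F$. It follows that $\Tr$ preserves degrees, and that
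\begin{equation}\label{eq:rules}
 \Tr1=\delta,\qquad
 \Tr(F^*\alpha\wedge\omega)=\alpha\wedge\Tr\omega,\qquad
 \Tr(\iota\omega)=\iota'\Tr\omega .
\end{equation}
The last identity uses Euler's formula $\iota(dF_i)=q_iF_i$.

The next lemma is an elementary form of the compatibility of traces with closed
subsets. This compatibility underlies the splitting of Du Bois complexes under
finite maps \cite{Kim,NN}, which is applied to totally invariant sets in
\cite{MY}.

\begin{lemma}\label{lem:restriction}
In Notation~\ref{not:map}, let $X\subseteq\CC^N$ be an irreducible closed
subvariety and put $Y=F^{-1}(X)$. There is a smooth dense open subset
$X^\circ\subseteq X$ over which $Y\to X$ is finite \'etale, say of degree $M$,
and which has the following property. Let $x\in X^\circ$, and let
$\sigma_1,\dots,\sigma_M$ be the local analytic sections of $Y\to X$ at $x$.
Then, near $x$,
\[
 (\Tr\omega)|_X=\sum_{j=1}^Me_j\,\sigma_j^*\omega\qquad(\omega\in\Omega^p),
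\]
where $e_j\geq1$ is the local degree of $F$ at $\sigma_j(x)$.
\end{lemma}

\begin{proof}
Choose an irreducible subvariety $D\subseteq\pi^{-1}(X)$ that dominates $X$. By
generic smoothness we may choose $X^\circ$ smooth, with $Y\to X$ \'etale over
it, and such that each $x\in X^\circ$ is the image of a smooth point $w\in D$ at
which $\pi|_D\colon D\to X$ is a submersion.

The map $s_k|_D$ takes values in $Y$ and lifts $\pi|_D$. Near $w$ it therefore
equals $\sigma_j\circ\pi|_D$, where $j$ is determined by $s_k(w)=\sigma_j(x)$.
Let $e_j$ be the number of $k$ with $s_k(w)=\sigma_j(x)$. Restricting
\eqref{eq:trace} to $D$ gives the required formula pulled back by $\pi|_D$, and
pull-back by a submersion is injective.

To identify $e_j$, take $P\in S$ with distinct values at the points
$\sigma_j(x)$. The characteristic polynomial of $P$ acting on the free
$\CC[x]$-module $S$ pulls back to $\prod_k(T-P\circ s_k)$. Evaluating at $w$
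shows that $e_j$ is the length of the scheme-theoretic fiber at $\sigma_j(x)$.
\end{proof}

\section{Lower bound for the number of preimages}\label{sec:count}

Here we bound the general fiber of $F^{-1}(X)\to X$ and prove
Theorem~\ref{thm:main}. Everything rests on the following length estimate.

\begin{proposition}[Koszul products]\label{prop:koszul}
Let $G_1,\dots,G_d\in S$ be a regular sequence of forms of degrees
$a_1,\dots,a_d\geq1$, and let $\gc\subseteq S$ be an ideal containing them.
Assume that
\begin{equation}\label{eq:product}
 dG_1\wedge\dots\wedge dG_d\notin\iota(\Omega^{d+1})+\gc\,\Omega^d .
\end{equation}
Then $\dim_\CC S/\gc\geq a_1\cdots a_d$. If $\gc$ is homogeneous, then
\begin{equation}\label{eq:hilbert}
 \sum_k\dim_\CC(S/\gc)_k\,z^k\ \geq\ \prod_{i=1}^d(1+z+\dots+z^{a_i-1})
\end{equation}
coefficient by coefficient.
\end{proposition}

\begin{proof}
For an $S$-module $A$, the complex $(\Omega^\bullet\otimes_SA,\iota)$ is the
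Koszul complex of $y_1,\dots,y_N$, so it computes $\Tor^S_\bullet(A,\CC)$. As
$\iota(dG_i)=a_iG_i$, the form $dG_1\wedge\dots\wedge dG_d$ is a cycle for
$A=S/(G_1,\dots,G_d)$. By \eqref{eq:product}, the natural map
\[
 \Tor_d^S\bigl(S/(G_1,\dots,G_d),\CC\bigr)\longrightarrow\Tor^S_d(S/\gc,\CC)
\]
is nonzero.

Let $K_\bullet$ be the Koszul resolution of $S/(G_1,\dots,G_d)$, with basis
$\varepsilon_J$ for $J\subseteq[d]=\{1,\dots,d\}$. Let $(L_\bullet,\partial)$ be
a free resolution of $S/\gc$, and let $\varphi\colon K_\bullet\to L_\bullet$
lift the quotient map. Since $K_d$ has rank one, we have shown that
\begin{equation}\label{eq:top}
 \varphi(\varepsilon_{[d]})\notin\partial L_{d+1}+\gn L_d .
\end{equation}

By Lemma~\ref{lem:roots} there are commuting $b\times b$ matrices
$t_1,\dots,t_d$ of linear forms with $t_i^{a_i}=G_i\Id$. Put
$\theta=t_1^{a_1-1}\cdots t_d^{a_d-1}$.

\begin{claim}\label{claim:injective}
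If $v\in\CC^b$ and $\theta v\in\gc S^b$, then $v=0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:injective}]
Let the polynomial ring $B=\CC[T_1,\dots,T_d]$ act on $S^b$ by
$T_i\mapsto t_i$. This action commutes with that of $S$. Hence
$K_\bullet\otimes_SS^b$ and $L_\bullet\otimes_SS^b$ are complexes of
$B$-modules, and the second is a resolution of $(S/\gc)^b$.

Let $K'_\bullet$ be the Koszul complex of $T_1,\dots,T_d$ over $B$, with basis
$\varepsilon'_J$. Because $t_i\cdot t_i^{a_i-1}=G_i\Id$, the rule
\[
 \varepsilon'_J\longmapsto
 \varepsilon_J\otimes\Bigl(\prod_{i\notin J}t_i^{a_i-1}\Bigr)v
\]
defines a $B$-linear chain map $K'_\bullet\to K_\bullet\otimes_SS^b$. Let
$\psi\colon K'_\bullet\to L_\bullet\otimes_SS^b$ be its composite with
$\varphi\otimes1$. On $H_0$, the map $\psi$ sends $1$ to the class of
$\theta v$, which is zero. The source of $\psi$ consists of free $B$-modules and
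its target is exact in positive degrees. So $\psi=\partial h+h\partial$ for a
$B$-linear homotopy $h$. In degree $d$ this reads
\[
 \varphi(\varepsilon_{[d]})\otimes v
 =\partial h(\varepsilon'_{[d]})
  +\sum_{i=1}^d(-1)^{i-1}t_i\,h(\varepsilon'_{[d]\setminus\{i\}}) .
\]
The entries of the $t_i$ lie in $\gn$. Thus
$\varphi(\varepsilon_{[d]})\otimes v$ vanishes in
$\bigl(L_d/(\partial L_{d+1}+\gn L_d)\bigr)\otimes_\CC\CC^b$, and
\eqref{eq:top} gives $v=0$.
\end{proof}

Let $\alpha$ run over the multi-indices with $0\leq\alpha_i<a_i$. We show that
\begin{equation}\label{eq:box}
 \bigoplus_\alpha\CC^b\longrightarrow(S/\gc)^b,\qquad
 (v_\alpha)\longmapsto\sum_\alpha t^\alpha v_\alpha
\end{equation}
is injective. Suppose that $(v_\alpha)\neq0$ lies in the kernel, and choose
$\beta$ minimal for the componentwise order with $v_\beta\neq0$. Multiply the
relation by $\prod_it_i^{a_i-1-\beta_i}$. Any other $\alpha$ with
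$v_\alpha\neq0$ has $\alpha_i>\beta_i$ for some $i$, so its term becomes
divisible by $t_i^{a_i}=G_i\Id$. What remains is $\theta v_\beta\in\gc S^b$,
contrary to the claim.

Comparing dimensions in \eqref{eq:box} and dividing by $b$ proves the first
assertion. The vector $t^\alpha v_\alpha$ is homogeneous of degree $|\alpha|$,
so the second follows in the same way.
\end{proof}

\begin{notation}\label{not:planes}
Let $X\subseteq\CC^N$ be an irreducible closed subvariety of dimension $d\geq1$
that contains the origin. Write $\TT(X)$ for the set of $d$-dimensional vector
subspaces of $\CC^N$ that are limits of tangent spaces $T_xX$, along sequences
of points $x\in X_\reg$ tending to $0$. By density, these points may be taken in
any dense open subset of $X_\reg$.
\end{notation}

\begin{theorem}\label{thm:count}
In Notations~\ref{not:map} and~\ref{not:planes}, let $M$ be the number of
preimages of a general point of $X$. Let $T\in\TT(X)$, and let $J$ be a set of
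$d$ indices with $dx_J|_T\neq0$. Then $M\geq q_J$.
\end{theorem}

\begin{proof}
Choose a generator $\tau$ of $\bigwedge^dT$. Define a linear functional on
$\Omega^d$ and an ideal of $S$ by
\begin{equation}\label{eq:functional}
 \ell(\omega)=\langle(\Tr\omega)(0),\tau\rangle,\qquad
 \gc=\{P\in S\mid\ell(P\omega)=0\text{ for all }\omega\in\Omega^d\}.
\end{equation}
By \eqref{eq:rules} we have $\Tr(F_i\omega)=x_i\Tr\omega$, so $F_i\in\gc$ for
all $i$. For $\gamma\in\Omega^{d+1}$, the form
$\Tr(\iota\gamma)=\iota'\Tr\gamma$ vanishes at the origin. Hence $\ell$ vanishes
on $\iota(\Omega^{d+1})+\gc\,\Omega^d$. On the other hand,
\[
 \ell(dF_J)=\delta\,\langle dx_J,\tau\rangle\neq0 .
\]
So Proposition~\ref{prop:koszul} applies to $\gc$ and the sequence
$(F_j)_{j\in J}$. It gives $\dim_\CC S/\gc\geq q_J$.

The number $\dim_\CC S/\gc$ is the rank of the bilinear form
$(P,\omega)\mapsto\ell(P\omega)$ on $S\times\Omega^d$. Choose points
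$x^{(k)}\in X^\circ$ tending to $0$, and generators $\tau^{(k)}$ of
$\bigwedge^dT_{x^{(k)}}X$ tending to $\tau$. Our form is the pointwise limit of
the forms
\[
 (P,\omega)\longmapsto
 \bigl\langle\Tr(P\omega)(x^{(k)}),\tau^{(k)}\bigr\rangle .
\]
By Lemma~\ref{lem:restriction}, each of these depends on $P$ only through its
values at $M$ points. All their minors of size $M+1$ therefore vanish, and the
same holds in the limit. Thus $\dim_\CC S/\gc\leq M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=n+1$ and $d=r+1$. Let $F$ be a homogeneous lift of $f$, let $X$ be the
affine cone over $Z$, and put $Y=F^{-1}(X)$. Let $m$ and $M$ be the numbers of
points in the general fibers of $f$ over $Z$ and of $F$ over $X$, so that
$M=qm$. The set $\TT(X)$ is nonempty and all $q_i$ equal $q$. So
Theorem~\ref{thm:count} gives $M\geq q^d$, that is, $m\geq q^r$.

If $Z$ and $f^{-1}(Z)$ are linear, equality holds. Conversely, assume that
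$M=q^d$.

\begin{claim}\label{claim:tangent}
Let $x\in X^\circ\setminus\{0\}$. The tangent spaces of $Y$ at the points of
$F^{-1}(x)$ are all equal to one vector subspace $\Lambda_x\subseteq\CC^N$, and
$F^{-1}(x)$ spans $\Lambda_x$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:tangent}]
Write $\Gamma=F^{-1}(x)=\{p_1,\dots,p_M\}$. Since $X$ is a cone, $T=T_xX$
belongs to $\TT(X)$. Take $\tau$, $\ell$ and $\gc$ as in \eqref{eq:functional}.
By Lemma~\ref{lem:restriction},
\[
 \lambda(\omega):=\langle(\Tr\omega)(x),\tau\rangle
 =\sum_{j=1}^Me_j\langle\omega(p_j),\tau_j\rangle ,
\]
where $\tau_j$ is a generator of $\bigwedge^dT_{p_j}Y$.

Put $s=d(q-1)\geq1$. A nonzero homogeneous $d$-form on the target has degree at
least $dq$. It has constant coefficients if its degree is $dq$, and vanishes at
the origin otherwise. Hence, for $P\in S_k$ and a $d$-form $\eta$ with constant
coefficients,
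\begin{equation}\label{eq:CB}
 \lambda(P\eta)=0\quad(k<s),\qquad
 \lambda(P\eta)=\ell(P\eta)\quad(k=s),\qquad
 \ell(P\eta)=0\quad(k\neq s).
\end{equation}
In particular $\gc$ is homogeneous, and \eqref{eq:hilbert} holds with all
$a_i=q$.

Suppose that a polynomial $P$ of degree $k\leq s$ vanishes on $\Gamma$, and let
$P_k$ be its part of degree $k$. For $Q\in S_{s-k}$, \eqref{eq:CB} gives
$\ell(P_kQ\eta)=\lambda(PQ\eta)=0$. Thus $P_k\in\gc$. Consequently the
polynomials of degree less than $s$ restrict to a space of functions on $\Gamma$
of dimension at least
\[
 \sum_{k<s}\dim_\CC(S/\gc)_k\ \geq\ q^d-1=M-1 .
\]
So, up to a scalar, their values on $\Gamma$ satisfy at most one linear
relation. By \eqref{eq:CB}, every $\eta$ gives such a relation, with
coefficients $e_j\langle\eta,\tau_j\rangle$. The map
$\eta\mapsto(\langle\eta,\tau_j\rangle)_j$ therefore has rank one. This means
that the $\tau_j$ are proportional, so the spaces $T_{p_j}Y$ are all equal to
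one subspace $\Lambda_x$.

As $Y$ is a cone, $p_j\in T_{p_j}Y=\Lambda_x$. A linear form that vanishes on
$\Gamma$ lies in $\gc$, and $\dim_\CC(S/\gc)_1\geq d$ by \eqref{eq:hilbert}.
Hence $\Gamma$ spans $\Lambda_x$.
\end{proof}

Fix $x\in X^\circ\setminus\{0\}$, and number the local sections so that
$\sigma_1(x),\dots,\sigma_d(x)$ is a basis of $\Lambda_x$. For $x'\in X$ near
$x$, the vector $w(x')=\sigma_1(x')\wedge\dots\wedge\sigma_d(x')$ generates
$\bigwedge^d\Lambda_{x'}$. By the claim, the first derivatives of every
$\sigma_j$ at $x'$ lie in $\Lambda_{x'}$. So every first derivative of $w$ is a
multiple of $w$, and $\Lambda_{x'}=\Lambda$ is constant.

It follows that $Y$ coincides with $\Lambda$ near each point of $F^{-1}(x)$.
Since $F$ is finite and flat, every irreducible component of $Y$ maps onto $X$,
and so meets $F^{-1}(x)$. Therefore $Y=\Lambda$, and $f^{-1}(Z)$ is linear. By
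\eqref{eq:projection} we get $\deg Z=1$, so $Z$ is linear as well.
\end{proof}

\begin{remark}
For totally invariant $Z$, the Cayley--Bacharach relation given by the first
equality in \eqref{eq:CB} was obtained from Grothendieck residues in
\cite[Section~3]{LM}. When all $q_i$ are equal, the bound
$\dim_\CC S/\gc\geq q^d$ can also be deduced from $(S/\gc)_s\neq0$ and the
Eisenbud--Green--Harris conjecture \cite{EGH}. A proof of that conjecture in
characteristic zero, by means of commuting forms with coefficients in a division
algebra, is given in \cite{OAI}.

Our argument also uses commuting forms with noncommutative coefficients, but it
needs only Lemma~\ref{lem:roots}. For unequal degrees, the product condition
\eqref{eq:product} cannot be replaced by nonvanishing of $S/\gc$ in degree
$\sum(a_i-1)$. For example, $(y_1,y_2,y_3^3)\subseteq\CC[y_1,y_2,y_3]$ contains
a regular sequence of two quadrics, and its quotient is nonzero in degree $2$
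but has length $3$.
\end{remark}

\section{Multiplicity does not drop under nondegenerate germs}\label{sec:local}

To prove Theorem~\ref{thm:local}, we degenerate $F$ to its initial forms and $X$
to a union of coordinate subspaces. Each of these subspaces then gives a lower
bound for the number of preimages by Theorem~\ref{thm:count}.

\begin{notation}\label{not:germ}
Let $F$ be a nondegenerate germ, let $q_i=\ord F_i$, and let $F^0$ be the map
given by the initial forms. Thus $F^0$ is as in Notation~\ref{not:map}. Give
$x_i$ the weight $q_i$, and write $t\cdot x=(t^{q_1}x_1,\dots,t^{q_N}x_N)$.

Let $R=\CC\{x_1,\dots,x_N\}$, with maximal ideal $\gm$, and let $R_{\geq k}$ be
the ideal generated by the monomials of weight at least $k$. Let $X$ be an
irreducible germ of dimension $d\geq1$, with ideal $I\subseteq R$, and put
$Y=F^{-1}(X)$. Let $M$ be the rank of $\OO_{Y,0}$ over $\OO_{X,0}$, which is the
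number of points in a general fiber of $Y\to X$.

We form three ideals of $\CC[x]$ in turn. The ideal $I_1$ is generated by the
parts of lowest weight of the elements of $I$. The ideal $I_2$ is generated by
the parts of lowest ordinary degree of the elements of $I_1$. Finally, $I_3$ is
the initial ideal of $I_2$ for some monomial order.
\end{notation}

The ideals $I_1$, $I_2$, $I_3$ are weighted homogeneous and have the same
dimension in each weight. Hence
\begin{equation}\label{eq:weightcount}
 \dim_\CC R/(I+R_{\geq k})
 =\#\{\text{monomials of weight less than $k$ not in $I_3$}\}.
\end{equation}
In particular, all three ideals define schemes of dimension $d$. For a set $J$
of $d$ indices, let $m_J\geq0$ be the multiplicity of the coordinate subspace
$\CC^J=\{x_i=0\text{ for }i\notin J\}$ in the scheme defined by $I_3$.

\begin{lemma}\label{lem:formulas}
In Notation~\ref{not:germ},
\[
 \mult_0X\leq\sum_Jm_J,\qquad \mult_0Y=M\sum_J\frac{m_J}{q_J}.
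\]
\end{lemma}

\begin{proof}
The ideal of lowest weight parts of $I+\gm^k$ contains $I_1+(x)^k$. Therefore
\[
 \dim_\CC R/(I+\gm^k)\leq\dim_\CC\CC[x]/(I_1+(x)^k).
\]
The right side is the number of monomials of degree less than $k$ not in $I_3$,
which is asymptotic to $(\sum_Jm_J)k^d/d!$. This proves the inequality.

Let $Q$ be a common multiple of the $q_i$, and put
$\ga=(x_1^{Q/q_1},\dots,x_N^{Q/q_N})\subseteq R$. Then
$\ga^j\subseteq R_{\geq Qj}\subseteq\ga^{j-N}$ for $j\geq N$. The right side of
\eqref{eq:weightcount} is asymptotic to $(\sum_Jm_J/q_J)k^d/d!$. So the
Hilbert--Samuel multiplicity of $\ga$ on $X$ is
\[
 e(\ga;\OO_{X,0})=Q^d\sum_Jm_J/q_J .
\]
The functions $F_i^{Q/q_i}$ have order $Q$, and their initial forms have no
common zero except the origin. They therefore generate a reduction of $\gn^Q$ in
$\CC\{y\}$. We conclude that
\[
 Q^d\mult_0Y=e(\gn^Q;\OO_{Y,0})=e(\ga;\OO_{Y,0})=M\,e(\ga;\OO_{X,0}).
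 \qedhere
\]
\end{proof}

We shall use Whitney's description of the tangent cone of an analytic germ
$(V,0)$ \cite[Chapter~7]{Whitney}. The zero set of the initial forms of an ideal
defining $V$ is the set of limits of sequences $v_k/t_k$, where $v_k\in V$,
$t_k\in\CC^\times$ and $t_k\to0$.

\begin{lemma}\label{lem:semicontinuity}
In Notation~\ref{not:germ}, every point $v$ of the zero set $V(I_1)$ has at most
$M$ preimages under $F^0$.
\end{lemma}

\begin{proof}
Let $\rho(u)=(u_1^{q_1},\dots,u_N^{q_N})$. The monomials $u^\alpha$ with
$\alpha_i<q_i$ are a basis of $\CC\{u\}$ over $R$, so the ideal of initial forms
of $I\,\CC\{u\}$ is $I_1\CC[u]$. Thus $\rho^{-1}(V(I_1))$ is the tangent cone of
$\rho^{-1}(X)$. Apply Whitney's description to a point of $\rho^{-1}(v)$. This
gives $t_k\to0$ and $v_k\to v$ with $t_k\cdot v_k\in X$.

The maps $F^{(k)}(y)=t_k^{-1}\cdot F(t_ky)$ converge to $F^0$ uniformly on
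compact sets. Choose disjoint closed balls centered at the points of
$(F^0)^{-1}(v)$. By Rouch\'e's theorem, for large $k$ the equation
$F^{(k)}(y)=v_k$ has a solution in each ball. So $t_k\cdot v_k\in X$ has at
least as many preimages under $F$ as $v$ has under $F^0$.

Finally, $F$ is an open map, so the number of preimages is lower semicontinuous.
It equals $M$ on a dense subset of $X$, and hence is at most $M$ on all of $X$.
\end{proof}

\begin{proposition}\label{prop:weights}
In Notation~\ref{not:germ}, if $m_J>0$, then $M\geq q_J$.
\end{proposition}

\begin{proof}
Since $m_J>0$, the ideal $I_3$ contains no monomial in the variables $x_j$,
$j\in J$. So $I_2$ contains no nonzero polynomial in these variables, and
$V(I_2)$ dominates $\CC^J$ under the coordinate projection. Now $V(I_2)$ is the
union of the tangent cones of the irreducible components of $V(I_1)$. Hence some
component $V$, necessarily of dimension $d$, has a tangent cone that dominates
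$\CC^J$.

By Lemma~\ref{lem:cone} there is $T\in\TT(V)$ with $dx_J|_T\neq0$. By
Theorem~\ref{thm:count}, a general point of $V$ has at least $q_J$ preimages
under $F^0$. Lemma~\ref{lem:semicontinuity} now gives $M\geq q_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The case $\dim X=0$ is trivial. As $F$ is finite and flat, the preimage of an
irreducible germ has the same pure dimension, and the preimages of distinct
components of $X$ have no common component. Multiplicity is additive over the
components of maximal dimension, so we may assume that $X$ is irreducible. Then
Lemma~\ref{lem:formulas} and Proposition~\ref{prop:weights} give
\[
 \mult_0Y=\sum_Jm_J\frac{M}{q_J}\geq\sum_Jm_J\geq\mult_0X .\qedhere
\]
\end{proof}

\section{Example}\label{sec:example}

The bounds in Theorems~\ref{thm:main}, \ref{thm:local} and~\ref{thm:count} are
attained by coordinate subspaces under coordinatewise power maps. One might
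expect high ramification along the whole of $f^{-1}(Z)$ to force $Z$ into a
hyperplane. The following example shows that it does not.

\begin{proposition}\label{prop:veronese}
Let $Z\subseteq\PP^5$ be the Veronese surface. For every $k\geq1$ there is an
endomorphism $f$ of $\PP^5$, of algebraic degree $2k$, whose local degree is at
least $k$ at every point of $f^{-1}(Z)$. A general point of $Z$ has
$24k^4+8k^2$ preimages.
\end{proposition}

\begin{proof}
Let $g$ be the map that squares the coordinates $y_0,\dots,y_5$. Consider the
plane
\[
 \Pi=\{y_3=y_0+y_1,\ \ y_4=y_1+y_2,\ \ y_5=y_0+y_2\}.
\]
The six squares restrict to a basis of the quadratic forms on $\Pi$, so we may
take $Z=g(\Pi)$. Then $g^{-1}(Z)$ is the union of the $32$ planes
\[
 y_3=\pm(\epsilon_0y_0+\epsilon_1y_1),\qquad
 y_4=\pm(\epsilon_1y_1+\epsilon_2y_2),\qquad
 y_5=\pm(\epsilon_0y_0+\epsilon_2y_2),
\]
where $\epsilon_0=1$ and $\epsilon_1,\epsilon_2\in\{\pm1\}$. Each of them maps
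isomorphically onto $Z$.

The six linear forms
\[
 y_3\pm(y_0+y_1),\qquad y_4\pm(y_1+y_2),\qquad y_5\pm(y_0+y_2)
\]
are independent, and we use them as a second system of coordinates. Among three
signs, either all agree or exactly one pair agrees. So $8$ of the planes lie in
exactly three of the new coordinate hyperplanes, and the other $24$ lie in
exactly one.

Let $h$ raise the new coordinates to the $k$-th power, and put $f=g\circ h$. A
point on exactly $j$ of the new coordinate hyperplanes has $k^{5-j}$ preimages
under $h$, each of local degree $k^j$. Both assertions follow.
\end{proof}

\begin{remark}
It is essential in Theorem~\ref{thm:main} that $f$ be defined on all of $\PP^n$.
The cubic map
\[
 (u,v)\longmapsto(a,b)=(2u^2v-v^2,\ u^2-v)
\]
of $\CC^2$ satisfies $a+b^2=u^4$, and so is finite. The preimage of the conic
$a+b^2=0$ is the line $u=0$, and the local degree along this line is $4>3$.
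\end{remark}

\appendix

\section{Roots of forms in matrix algebras}

The following construction is classical in the theory of generalized Clifford
algebras and Ulrich modules; see \cite{BH,HUB}.

\begin{lemma}\label{lem:roots}
Let $G_1,\dots,G_d\in S$ be forms of degrees $a_1,\dots,a_d\geq1$. For some
$b\geq1$ there are commuting $b\times b$ matrices $t_1,\dots,t_d$ of linear
forms such that $t_i^{a_i}=G_i\Id$.
\end{lemma}

\begin{proof}
First consider one form $G$ of degree $a$. Let $\zeta$ be a primitive $a$-th
root of unity. If $BA=\zeta AB$, then $(A+B)^a=A^a+B^a$, because the Gaussian
binomial coefficients of the mixed terms vanish at $\zeta$. Let $U$ and $V$ be
the shift and clock matrices of size $a$, so that $U^a=V^a=\Id$ and
$VU=\zeta UV$.

Suppose that $t$ is a matrix of linear forms with $t^a=G'\Id$, and that $l$ is a
linear form. Then
\[
 (U\otimes t+l\,V\otimes\Id)^a=(G'+l^a)\Id .
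\]
Since $G$ is a sum of $a$-th powers of linear forms, induction gives a root of
$G$. For several forms, let the roots act on different factors of a tensor
product.
\end{proof}

\section{Tangent cones and limits of tangent planes}

The next fact is also well known. We include a short proof.

\begin{lemma}\label{lem:cone}
Let $V\subseteq\CC^N$ be an irreducible closed subvariety of dimension $d\geq1$
through the origin. Let $J$ be a set of $d$ indices, and let
$p\colon\CC^N\to\CC^J$ be the projection. If the tangent cone $C$ of $V$ at $0$
dominates $\CC^J$, then $dx_J|_T\neq0$ for some $T\in\TT(V)$.
\end{lemma}

\begin{proof}
Suppose not. Since the Grassmannian is compact, the Jacobian of $p|_{V_\reg}$
with respect to the Euclidean volumes tends to $0$ at the origin. Let $B_\rho$
be the ball of radius $\rho$. The $2d$-dimensional volume of $V\cap B_\rho$ is
$O(\rho^{2d})$ \cite[Section~15]{Chirka}. So the volume of $p(V\cap B_\rho)$ is
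$o(\rho^{2d})$. In other words, writing $V_t=\{v/t\mid v\in V\}$, the volume of
$p(V_t\cap B_1)$ tends to $0$ with $t$.

Choose a point $w\in C\cap B_1$ that is isolated in its fiber of $p|_C$. It has
a neighborhood $\Delta\times\Delta'\subseteq B_1$, a product of polydiscs with
$\Delta\subseteq\CC^J$, such that $C$ misses the compact set
$\overline\Delta\times\partial\Delta'$. By Whitney's description of $C$, the
variety $V_t$ misses this set for all small $t$, and meets
$\Delta\times\Delta'$ for a sequence of $t$ tending to $0$.

For such $t$, the map $V_t\cap(\Delta\times\Delta')\to\Delta$ is proper, hence
finite. Its source has dimension $d$, so it is surjective. Thus
$p(V_t\cap B_1)\supseteq\Delta$, a contradiction.
\end{proof}

\end{document}
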